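\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DIV}{\nabla\cdot}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\HN}{H^2_{\mathrm{N}}}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Global strong solutions to three-dimensional nonlinear thermoelasticity with temperature-dependent conductivity in a clamped body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonlinear thermoelasticity at small strains, a hyperbolic-parabolic system in which the Lam\'e equations are coupled to the heat equation through thermal stress and adiabatic heating. No viscosity is present. For a clamped, insulated body in three dimensions, we prove that regular initial data of any size generate a unique global strong solution, provided the conductivity grows like $\theta^\beta$ with $\beta\geq1$. The heat capacity may be constant, and the coupling may be arbitrarily strong. In two dimensions, every $\beta>0$ is admissible. If the thermal diffusivity is constant, the three-dimensional result extends to $\beta>1/2$, and on the torus to the whole energy-subcritical range $\beta>1/5$. The proof combines an estimate for the Kirchhoff variable that originates in unsaturated poroelasticity with hidden boundary regularity for elastic waves.
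\end{abstract}

\section{Introduction}

An elastic solid expands when it is heated, and it warms up when it is compressed quickly. This interaction governs the response of structures to thermal shocks, the generation of ultrasound by laser pulses, and the damping of small resonators.

The classical model linearizes the heating term around a reference temperature. It then has the form of Biot's model for poroelasticity with inertia, and it does not keep the absolute temperature $\theta$ positive. In a thermodynamically consistent model the heating term is the product $\theta\,\DIV\partial_tu$, where $u$ is the displacement, and heat capacity and conductivity may depend on $\theta$; see~\cite{JiangRacke}. This paper deals with the latter model, with linear elastic stress and without viscosity. We ask whether large regular data give rise to global regular solutions. The obstacle is that the energy bounds the velocity only in $L^2$. Its divergence enters the heat equation as a very rough coefficient, and the momentum balance provides no smoothing.

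For small data, global solutions have been studied since the work of Slemrod~\cite{Slemrod}; see~\cite{JiangRacke,XuZhou}. For large data, the theory is well developed in one dimension. Bies and Cie\'slak~\cite{BiesCieslak} obtained global regular solutions for constant coefficients by means of the Fisher information of the temperature. Rough data and nonlinear thermal stresses were treated by Winkler~\cite{Winkler1D}, and temperature-dependent conductivities in~\cite{OneD}. In three dimensions, Cie\'slak, Muha and Trifunovi\'c~\cite{CMT} constructed global weak solutions with a defect measure. More is known if Kelvin--Voigt viscosity is added. There are then weak or generalized solutions~\cite{BlanchardGuibe,RoccaRossi,WinklerKV}, and regular solutions for growing heat capacity~\cite{PawlowZajaczkowski}.

The work closest to ours is that of Bies, Cie\'slak, Fuest, Lankeit, Muha and Trifunovi\'c~\cite{Six}. For constant coefficients on two- and three-dimensional tori, they obtain regular solutions that are global for small data and local for large data. They leave open the case of bounded domains with physical boundary conditions~\cite[Remark~1.1]{Six}. Bies~\cite{Bies} extended the small-data result to convex domains under non-standard boundary conditions. We also mention that Ma and Guo~\cite{MaGuo} state a large-data result for a three-dimensional thermoelastic system. We have not compared its model and hypotheses with ours, and we do not use it.

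Here we prove global existence and uniqueness of strong solutions for large data in a clamped body, which need not be convex. In three dimensions we require that the conductivity grows like $\theta^\beta$ with $\beta\geq1$. This includes linear growth as in the Wiedemann--Franz law, and the radiative law $1+\theta^3$. The condition $\beta>1$ is used in~\cite{RoccaRossi} to construct generalized solutions in the presence of viscosity. In two dimensions, $\beta>0$ suffices. For constant diffusivity, the system is the multi-dimensional version of that in~\cite{Winkler1D}. On the torus we then cover thermal stresses of power growth below $(d+2)/(2d)$ in the thermal energy, which is the range in which weak solutions of the viscous problem were found in~\cite{BlanchardGuibe}.

The guiding idea comes from the analysis of unsaturated poroelasticity by Both, Pop and Yotov~\cite[Step~5]{BPY}. They pass to the Kirchhoff variable $\chi$, test the diffusion equation with $\partial_t\chi$, and combine the result with the differentiated mechanics equation. The nonlinear coupling terms do not cancel, and they are controlled by completing a square. In the Kirchhoff variable, thermoelasticity is their system with inertia added and with saturation equal to pore pressure. Their argument does not apply as it stands, because it absorbs the mismatch by a stiffness condition. In our setting the coupling coefficient is unbounded, and the differentiated mechanics equation has no dissipation. We therefore complete the square in terms of second derivatives of $\sqrt{1+\chi}$, where no stiffness is needed, and use the test function $\partial_t\chi$ to show that the remaining storage term is of lower order. The use of the square root is inspired by~\cite{BiesCieslak,Six}. The clamped boundary converts shear waves into pressure waves and produces a term without sign. We bound it by hidden regularity in the sense of~\cite{LLT}.

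Some growth of the conductivity is essential to our proof. Constant conductivity is not covered, and neither is $0<\beta<1$ with constant heat capacity in three dimensions. The material is isotropic, there are no external sources, and our bounds depend on the length of the time interval.

Section~\ref{sec:model} introduces the model. Section~\ref{sec:main} states the result and outlines the six steps of the proof, which are carried out in Sections~\ref{sec:1}--\ref{sec:6}. The appendices verify the assumptions for power-type laws and collect the results that we quote.

\section{Mathematical model for nonlinear thermoelasticity}\label{sec:model}

Let $d\in\{2,3\}$, and let $\Omega\subset\R^d$ be a bounded, connected $C^\infty$ domain with outer normal $n$. We also allow $\Omega$ to be a flat torus. In that case, all boundary conditions and boundary integrals are to be omitted.

\subsection{The formulation in terms of the temperature}

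With the density normalized to one, the balances of momentum and energy are
\begin{align}
 \partial_{tt}u+Au+\alpha\nabla\theta&=0,\label{orig:u}\\
 c_V(\theta)\,\partial_t\theta+\alpha\theta\,\DIV\partial_tu-\DIV(\kappa(\theta)\nabla\theta)&=0.\label{orig:t}
\end{align}
Here $Au:=-\mu\Delta u-(\lambda+\mu)\nabla\DIV u$ is the Lam\'e operator, $\alpha\neq0$ is the thermal stress coefficient, $c_V>0$ is the heat capacity and $\kappa>0$ is the conductivity. The body is clamped and insulated:
\begin{equation}\label{orig:bc}
 u=0,\quad\partial_n\theta=0\quad\text{on }\partial\Omega,\qquad (u,\partial_tu,\theta)|_{t=0}=(u_0,v_0,\theta_0).
\end{equation}

\subsection{The formulation in terms of the Kirchhoff variable}

As in~\cite{AltLuckhaus,BPY}, we make the diffusion term linear by setting
\begin{equation}\label{kirchhoff}
 \chi:=K(\theta):=\int_0^\theta\kappa(s)\,ds,\qquad p(\chi):=\alpha K^{-1}(\chi),\qquad b(\chi):=\int_0^{K^{-1}(\chi)}c_V(s)\,ds.
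\end{equation}
The problem becomes
\begin{gather}
 \partial_{tt}u+Au+\nabla p(\chi)=0,\label{eq:u}\\
 \partial_tb(\chi)+p(\chi)\,\DIV\partial_tu-\Delta\chi=0,\label{eq:chi}\\
 u=0,\quad\partial_n\chi=0\quad\text{on }\partial\Omega,\qquad (u,\partial_tu,\chi)|_{t=0}=(u_0,v_0,\chi_0).\label{eq:bc}
\end{gather}
We study \eqref{eq:u}--\eqref{eq:bc} for general functions $b$ and $p$. Throughout, we write
\[
 v:=\partial_tu,\qquad q:=\DIV v.
\]

\section{Main result -- global strong solutions for large data}\label{sec:main}

\subsection{Definition of a strong solution}

The norm and scalar product of $L^2(\Omega)$ are denoted by $\|\cdot\|$ and $\ip{\cdot}{\cdot}$, and the norm of $L^r(\Omega)$ by $\|\cdot\|_r$. We set $\Omega_T:=\Omega\times(0,T)$, $\Sigma_T:=\partial\Omega\times(0,T)$, and
\[
 V:=H^1_0(\Omega)^d,\qquad \HN:=\{\varphi\in H^2(\Omega):\partial_n\varphi=0\},\qquad Y:=(L^2,\HN)_{7/8,8}.
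\]
The real interpolation space $Y$ embeds into $H^s(\Omega)$ for $s<7/4$, and hence into $H^1(\Omega)\cap C(\bar\Omega)$. For a bounded interval $J$, let
\[
 X(J):=W^{1,8}(J;L^2)\cap L^8(J;\HN)\subset C(\bar J;Y),
\]
equipped with the sum of the norms of these three spaces.

\begin{definition}[Strong solution]
A strong solution of \eqref{eq:u}--\eqref{eq:bc} on $[0,T]$ is a pair $(u,\chi)$ such that:
\begin{itemize}
 \item[$\mathrm{(S1)}$] $u\in C([0,T];H^2\cap V)\cap C^1([0,T];V)\cap C^2([0,T];L^2)$.
 \item[$\mathrm{(S2)}$] $\chi\in X(0,T)$ and $\chi\geq0$.
 \item[$\mathrm{(S3)}$] Equations \eqref{eq:u}--\eqref{eq:chi} hold a.e.\ in $\Omega_T$, and the initial data are attained.
\end{itemize}
\end{definition}

\subsection{Assumptions on constitutive laws and data}

In the following conditions, $s\geq0$ is arbitrary.
\begin{itemize}
 \item[(A1)] $\mu>0$ and $\lambda\geq-\mu$ are constant.
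 \item[(A2)] $b\in C^2([0,\infty))$ is unbounded, $b(0)=0$, $0<b'(s)\leq C(1+s)$, and $(1+s)|b''(s)|\leq Cb'(s)$.
 \item[(A3)] $p\in C^3([0,\infty))$, $p(0)=0$, and there is $\gamma\in(0,1)$ with $|p^{(k)}(s)|\leq C(1+s)^{\gamma-k}$ for $k=0,1,2$.
 \item[(A4)] There is $\gamma_0\in[\frac12,1]$ such that for every $\varepsilon>0$ and some $C_\varepsilon>0$,
 \[
  |(1+s)p'(s)-\gamma_0p(s)|+|(1+s)^2p''(s)-\gamma_0(\gamma_0-1)p(s)|\leq\varepsilon|p(s)|+C_\varepsilon(1+s)^{1/2}.
 \]
 \item[(A5)] $u_0\in H^2\cap V$, $v_0\in V$, $\chi_0\in Y$ and $\chi_0\geq0$.
\end{itemize}
If $\gamma\leq\frac12$, then (A4) follows from (A3). For faster growth, it asks that $p$ behave like a power at infinity. In addition, we require one of three growth conditions:
\begin{itemize}
 \item[(G1)] $d=2$, with no further restriction on $\gamma<1$.
 \item[(G2)] $d=3$ and $\gamma\leq\frac12$.
 \item[(G3)] $d=3$ and $b(s)=b_0s$. Moreover, $\gamma<\frac23$ for a bounded domain, and $\gamma<\frac56$ for the torus.
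\end{itemize}

\subsection{Existence and uniqueness of global solutions}

\begin{theorem}[Global strong solution]\label{thm}
Assume $\mathrm{(A1)}$--$\mathrm{(A5)}$ and one of $\mathrm{(G1)}$--$\mathrm{(G3)}$. For every $T>0$, problem \eqref{eq:u}--\eqref{eq:bc} has exactly one strong solution on $[0,T]$. If $\chi_0\not\equiv0$, then $\chi>0$ on $\bar\Omega\times(0,T]$.
\end{theorem}

The following consequence for the original variables is derived in Appendix~\ref{app:A}.

\begin{corollary}[Power-type laws]\label{cor}
Assume $\mathrm{(A1)}$. Let $c_V$ and $\kappa$ be smooth on $[0,\infty)$, and bounded above and below by positive multiples of $(1+\theta)^\sigma$ and $(1+\theta)^\beta$, respectively, where $-1<\sigma\leq2\beta+1$. Let $(1+\theta)(|c_V'|/c_V+|\kappa'|/\kappa)$ be bounded. If $\beta<1$, assume also that $\theta\kappa'/\kappa\to\beta$ as $\theta\to\infty$. Suppose that one of the following holds:
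\begin{itemize}
 \item[$\mathrm{(i)}$] $d=2$ and $\beta>0$;
 \item[$\mathrm{(ii)}$] $d=3$ and $\beta\geq1$;
 \item[$\mathrm{(iii)}$] $d=3$, $\kappa/c_V$ is constant, and $\beta>\frac12$ for a bounded domain or $\beta>\frac15$ for the torus.
\end{itemize}
Then, for all $u_0\in H^2\cap V$, $v_0\in V$, $0\leq\theta_0\in\HN$ and $T>0$, problem \eqref{orig:u}--\eqref{orig:bc} has exactly one solution with $\mathrm{(S1)}$ and $0\leq\theta\in X(0,T)$. The temperature is positive for $t>0$ unless $\theta_0\equiv0$.
\end{corollary}

The proof of Theorem~\ref{thm} rests on a bound for the second-order elastic energy
\[
 \E:=\frac{a(v,v)+\|Au\|^2}{2(2\mu+\lambda)},\qquad a(v,v):=\mu\|\nabla v\|^2+(\lambda+\mu)\|\DIV v\|^2.
\]
By elliptic regularity, $\E^{1/2}$ is equivalent to the norm of $(u,v)$ in $H^2\times H^1$. On the torus this holds up to the mean values. These play no role, since the mean of $u$ is an affine function of time that is determined by the data. We proceed in six steps.

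\paragraph{Step 1: Elastic waves under a pressure load.}
For a given load $\nabla\pi$, the rate of change of $\E$ is $-\ip{q}{\Delta\pi}$ plus a boundary term. We estimate the latter without using any time derivative of $\pi$.

\paragraph{Step 2: Local solution.}
A contraction argument gives a unique local solution. It can be continued as long as $\E$ and $\chi$ remain bounded.

\paragraph{Step 3: Stability at the level of the energy.}
We bound a weighted gradient of $\chi$ by the data, and the maximum of $\chi$ by a power of $\sup\E$.

\paragraph{Step 4: The coupling term.}
After completing a square, $\ip{q}{\Delta p(\chi)}$ is the sum of a coercive expression in $\sqrt{1+\chi}$ and a remainder containing the factor $\partial_tb(\chi)$. By Step~3, the boundary terms are sublinear.

\paragraph{Step 5: The storage term.}
We control the remainder by testing with $\partial_t\chi$. In the resulting coupling term, the time derivative is moved to the velocity and eliminated by \eqref{eq:u}.

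\paragraph{Step 6: Global solution.}
Gr\"onwall's inequality closes the estimate.

\section{Step 1: Elastic waves under a pressure load}\label{sec:1}

The load $\nabla\pi$ does not vanish on $\partial\Omega$, so that the usual second-order energy estimate does not apply directly. We use a Rellich multiplier, as is done for the wave equation in~\cite{LLT}.

\begin{lemma}[Second-order energy inequality]\label{lem:wave}
Let $0<T\leq T_0$, $(u_0,v_0)\in(H^2\cap V)\times V$ and $\pi\in L^2(0,T;\HN)$. The finite-energy solution of $\partial_{tt}u+Au+\nabla\pi=0$ with these data and $u|_{\partial\Omega}=0$ satisfies $(u,v)\in C([0,T];(H^2\cap V)\times V)$. With $\bar\E:=\sup_{[0,T]}\E$, we have for $t\in[0,T]$
\begin{align}
 \E(t)+\int_0^t\ip{q}{\Delta\pi}&\leq\E(0)+C\|\nabla\pi\|_{L^2(\Sigma_T)}\Big(\bar\E+\bar\E^{1/2}\|\nabla^2\pi\|_{L^2(\Omega_T)}\Big)^{1/2},\label{wave:1}\\
 \bar\E&\leq C\Big(\E(0)+\|\pi\|_{L^2(0,T;H^2)}^2\Big),\label{wave:2}
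\end{align}
where $C$ depends only on $\Omega$, $\mu$, $\lambda$ and $T_0$.
\end{lemma}

\begin{proof}
First let $u_0$ and $v_0$ be finite combinations of Dirichlet eigenfunctions of $A$. Let $\pi$ be a finite combination of Neumann eigenfunctions of $\Delta$ with coefficients in $C_c^\infty(0,T)$. Then all time derivatives of $u$ belong to $C([0,T];V)$, and by elliptic regularity $u$ is smooth on $\bar\Omega\times[0,T]$.

\paragraph{Energy identity.}
With $\omega_{ij}:=\partial_jv_i-\partial_iv_j$, we have $Av=-(2\mu+\lambda)\nabla q-\mu\DIV\omega$. Since $\omega$ is antisymmetric and $\partial_n\pi=0$,
\begin{equation}\label{wave:id}
 \E'=\frac{\ip{Av}{\partial_tv+Au}}{2\mu+\lambda}=-\frac{\ip{Av}{\nabla\pi}}{2\mu+\lambda}
 =-\ip{q}{\Delta\pi}+\frac{\mu}{2\mu+\lambda}\int_{\partial\Omega}(\omega n)\cdot\nabla\pi.
\end{equation}

\paragraph{Trace of $\nabla v$.}
Extend $n$ to a smooth vector field $h$ on $\bar\Omega$ and write $\partial_h:=h\cdot\nabla$. Let $S:=\mu\nabla v+(\lambda+\mu)qI$, so that $Av=-\DIV S$. On $\partial\Omega$ we have $\nabla v=\partial_nv\otimes n$, and thus $Sn\cdot\partial_nv=S:\nabla v\geq\mu|\nabla v|^2$. In $\Omega$ we have $S:\nabla\partial_hv=\frac12\partial_h(S:\nabla v)+O(|\nabla v|^2)$. Two integrations by parts give
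\[
 \ip{Av}{\partial_hv}\leq-\frac12\int_{\partial\Omega}S:\nabla v+C\|\nabla v\|^2.
\]
Moreover, $-\ip{Au}{\partial_hAu}\leq-\frac12\int_{\partial\Omega}|Au|^2+C\|Au\|^2$. Using $\partial_tv=-Au-\nabla\pi$, we find
\begin{align*}
 \frac{d}{dt}\ip{Au}{\partial_hv}&=\ip{Av}{\partial_hv}-\ip{Au}{\partial_hAu}-\ip{Au}{\partial_h\nabla\pi}\\
 &\leq-\frac\mu2\int_{\partial\Omega}|\nabla v|^2+C\E+C\E^{1/2}\|\nabla^2\pi\|.
\end{align*}
Hence $\|\nabla v\|_{L^2(\Sigma_T)}^2\leq C(\bar\E+\bar\E^{1/2}\|\nabla^2\pi\|_{L^2(\Omega_T)})$. Together with \eqref{wave:id}, this proves \eqref{wave:1}. The trace theorem and Young's inequality then give \eqref{wave:2}.

\paragraph{General data.}
The data considered so far are dense. By \eqref{wave:2}, applied to differences, the corresponding solutions converge in $C([0,T];H^2\times H^1)$. Every term of \eqref{wave:1}--\eqref{wave:2} passes to the limit.
\end{proof}

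\section{Step 2: Local solution and continuation}\label{sec:2}

From now on, (A1)--(A5) are in force. We extend $b$ and $p$ to $\R$ with the same smoothness and with $b'>0$.

\begin{lemma}[Local existence, uniqueness and positivity]\label{lem:local}
A strong solution exists on an interval $[0,\tau]$, where $\tau>0$ depends on the data only through an upper bound for their norm in $H^2\times H^1\times Y$. Strong solutions are unique. If $\chi_0\not\equiv0$, they satisfy $\chi>0$ on $\bar\Omega$ for $t>0$.
\end{lemma}

\begin{proof}
Let $\tau\leq1$ and $X:=X(0,\tau)$. For $\varphi\in X$ we have $\|\varphi(t)-\varphi(0)\|\leq\tau^{7/8}\|\varphi\|_X$. Interpolating with the bound in $Y\subset H^{5/3}$ and using $H^{8/5}\subset L^\infty$, we obtain
\begin{equation}\label{small}
 \|\varphi-\varphi(0)\|_{L^\infty(\Omega_\tau)}\leq C\tau^{\delta}\|\varphi\|_X\qquad\text{for some }\delta\in(0,\tfrac18].
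\end{equation}
Let $C_0$ be the constant of Lemma~\ref{lem:MR} for the coefficient $b'(\chi_0)$. Fix $R\geq C_0\|\chi_0\|_Y+1$, and set $B:=\{\varphi\in X:\varphi(0)=\chi_0,\ \|\varphi\|_X\leq R\}$. For $\varphi\in B$, let $q[\varphi]$ be given by Lemma~\ref{lem:wave} with $\pi=p(\varphi)$, and let $\chi$ solve
\[
 b'(\chi_0)\partial_t\chi-\Delta\chi=F[\varphi]:=(b'(\chi_0)-b'(\varphi))\partial_t\varphi-p(\varphi)q[\varphi],\qquad\chi(0)=\chi_0.
\]
The norm of $X$ controls $\varphi$ in $L^\infty(\Omega_\tau)$ and $\nabla\varphi$ in $L^8(0,\tau;L^4)$. By the chain rule, $\varphi\mapsto p(\varphi)$ is therefore bounded and Lipschitz from $B$ to $L^2(0,\tau;\HN)$, uniformly in $\tau$. By \eqref{wave:2}, the same holds for $\varphi\mapsto q[\varphi]\in L^\infty(0,\tau;L^2)$. With \eqref{small}, we conclude that
\[
 \|F[\varphi_1]\|_{L^8(0,\tau;L^2)}\leq C\tau^\delta,\qquad
 \|F[\varphi_1]-F[\varphi_2]\|_{L^8(0,\tau;L^2)}\leq C\tau^\delta\|\varphi_1-\varphi_2\|_X,
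\]
where $C$ depends on $R$ and the norm of the data. For small $\tau$, the map $\varphi\mapsto\chi$ is thus a contraction of $B$. Its fixed point solves \eqref{eq:u}--\eqref{eq:bc}, and \eqref{eq:u} shows that $\partial_{tt}u\in C([0,\tau];L^2)$. Since $R$ may be taken arbitrarily large, two solutions that agree at some time also agree shortly afterwards. This gives uniqueness.

The thermal energy $e:=b(\chi)$ satisfies
\begin{equation}\label{eq:e}
 \partial_te-\DIV\Big(\frac{\nabla e}{b'(\chi)}\Big)=We,\qquad W:=-\frac{p(\chi)}{b(\chi)}\,q\in L^\infty(0,\tau;L^2).
\end{equation}
Here $p/b$ is continuous at zero, because $p(0)=b(0)=0<b'(0)$. Testing with the negative part $e_-$ gives
\[
 \frac12\frac{d}{dt}\|e_-\|^2+c\|\nabla e_-\|^2\leq\|W\|\,\|e_-\|_4^2\leq c\|\nabla e_-\|^2+C\|e_-\|^2.
\]
Hence $\chi\geq0$. Positivity follows from Lemma~\ref{lem:AS}.
\end{proof}

Let $[0,T_{\max})$ be the maximal interval of existence.

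\begin{lemma}[Continuation]\label{lem:cont}
If $T_{\max}<\infty$, then $\E(t)+\|\chi(t)\|_\infty$ is unbounded on $[0,T_{\max})$.
\end{lemma}

\begin{proof}
Suppose that it is bounded. By \eqref{eq:e} and Lemma~\ref{lem:AS}, $\chi$ is uniformly continuous on $\bar\Omega\times[T_{\max}/2,T_{\max})$. The constant $C_0$ of Lemma~\ref{lem:MR} can be chosen independently of $t_1$ for the coefficients $b'(\chi(t_1))$. Choose $t_1\geq T_{\max}-1$ so close to $T_{\max}$ that $\|b'(\chi(t))-b'(\chi(t_1))\|_\infty\leq1/(2C_0)$ for $t\geq t_1$. Freezing the coefficient at $t_1$ and absorbing the error, we get
\[
 \|\chi\|_{X(t_1,t)}\leq2C_0\big(\|\chi(t_1)\|_Y+\|p(\chi)q\|_{L^8(t_1,T_{\max};L^2)}\big)\qquad\text{for }t_1<t<T_{\max}.
\]
Thus $(u,v,\chi)$ remains bounded in $H^2\times H^1\times Y$. Lemma~\ref{lem:local} extends the solution beyond $T_{\max}$, a contradiction.
\end{proof}

\section{Step 3: Stability estimates at the level of the energy}\label{sec:3}

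For the rest of the proof, we assume one of (G1)--(G3) and suppose that $T_{\max}<\infty$. We fix $T<T_{\max}$. Constants $C,c>0$ and $\delta\in(0,1)$ may change from line to line. They may depend on the model, the data and $T_{\max}$, but not on $T$. We introduce
\[
 g:=\sqrt{1+\chi},\qquad P:=\frac{|\nabla g|^2}{g},\qquad Q:=\frac{p(\chi)q}{2g},\qquad Z:=\frac{\partial_tb(\chi)}{2g}.
\]
Since $\Delta\chi=2g(\Delta g+P)$, equation \eqref{eq:chi} reads
\begin{equation}\label{eq:g}
 Z+Q=\Delta g+P.
\end{equation}
We further set
\[
 \D:=\|\nabla^2g\|^2+\|P\|^2+\|Q\|^2,\qquad \G:=1+\sup_{[0,T]}\E+\int_0^T\D,\qquad M:=\sup_{\Omega_T}(1+\chi).
\]
Both $\G$ and $M$ are finite by (S1)--(S2), and we aim to bound them independently of $T$. Finally, let $\bg:=\max\{\gamma,\frac35\}$. Then (A3) also holds with $\bg$ in place of $\gamma$.

\begin{lemma}[Energy and weighted gradient]\label{lem:energy}
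We have
\begin{equation}\label{energy}
 \sup_{[0,T]}\Big(\|v\|^2+\int_\Omega b(\chi)\Big)+\int_{\Omega_T}(1+\chi)^{-2\bg}|\nabla\chi|^2\leq C.
\end{equation}
Moreover, there is $k_0\geq1+\|\chi_0\|_\infty$, independent of $T$, such that
\begin{equation}\label{half}
 |\{\chi(t)>k_0\}|\leq|\Omega|/2\qquad\text{for all }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:u} with $v$ and \eqref{eq:chi} with $1$. The coupling terms cancel, so that $\frac12\|v\|^2+\frac12a(u,u)+\int_\Omega b(\chi)$ is constant. Since $b$ is increasing and unbounded, this also gives \eqref{half}.

Next, test \eqref{eq:chi} with $-(1+\chi)^{1-2\bg}$. The function $\eta(\chi):=\int_0^\chi b'(s)(1+s)^{1-2\bg}ds$ lies between $0$ and $b(\chi)$. By (A3),
\begin{align*}
 -\frac{d}{dt}\int_\Omega\eta(\chi)+(2\bg-1)\|(1+\chi)^{-\bg}\nabla\chi\|^2
 &=-\ip{v}{\nabla\big(p(\chi)(1+\chi)^{1-2\bg}\big)}\\
 &\leq C\|v\|\,\|(1+\chi)^{-\bg}\nabla\chi\|.
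\end{align*}
Young's inequality and integration in time complete the proof.
\end{proof}

\begin{lemma}[Maximum of the Kirchhoff variable]\label{lem:max}
For every $\nu>\frac{d-2}{4(1-\gamma)}$, we have $M\leq C_\nu\G^\nu$.
\end{lemma}

\begin{proof}
Let $M_0:=M-1$. We may assume that $M_0>2k_0$. Fix $r\in(d,6]$ and put $H:=M_0^\gamma\sup_{[0,T]}\|v\|_r$. For $M_0/2\leq k<M_0$, define
\[
 z:=(\chi-k)_+,\qquad \phi(k):=\sup_{t\in[0,T]}|\{\chi(t)>k\}|,\qquad y(t):=\int_\Omega\int_0^{z}b'(k+s)\,s\,ds\,dx.
\]
By the last condition in (A2), $b'$ is comparable to $b'(M_0)$ on $[M_0/2,M_0]$. Thus $y$ is comparable to $b'(M_0)\|z\|^2$, with constants independent of $k$ and $M_0$.

We test \eqref{eq:chi} with $z$. Since $|\nabla(p(\chi)z)|\leq CM_0^\gamma|\nabla z|$, we obtain
\[
 y'+\|\nabla z\|^2=\ip{v}{\nabla(p(\chi)z)}\leq\tfrac12\|\nabla z\|^2+CH^2\phi(k)^{1-2/r}.
\]
By \eqref{half}, $z(t)$ vanishes on at least half of $\Omega$. The Sobolev--Poincar\'e and H\"older inequalities give $\|z\|\leq C\|\nabla z\|_{2d/(d+2)}\leq C\phi(k)^{1/d}\|\nabla z\|$. Consequently,
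\[
 y'+\frac{c\,y}{b'(M_0)\,\phi(k)^{2/d}}\leq CH^2\phi(k)^{1-2/r},\qquad y(0)=0.
\]
It follows that $\|z(t)\|^2\leq CH^2\phi(k)^{1+2/d-2/r}$ for all $t$; the factor $b'(M_0)$ cancels. Hence
\[
 (l-k)^2\phi(l)\leq CH^2\phi(k)^{1+2/d-2/r}\qquad\text{for all }l>k\geq M_0/2,
\]
the case $k\geq M_0$ being trivial. Lemma~\ref{lem:St} yields $M_0\leq M_0/2+CH$. By interpolation and \eqref{energy}, we arrive at
\[
 M_0^{1-\gamma}\leq C\sup_{[0,T]}\|v\|_r\leq C\G^{\frac d4-\frac d{2r}}.
\]
The assertion follows by choosing $r$ close to $d$.
\end{proof}

\section{Step 4: Coercivity of the coupling term}\label{sec:4}

Let $\rho:=2\gamma_0\in[1,2]$, with $\gamma_0$ from (A4).

\begin{lemma}[Completing the square]\label{lem:square}
For a.e.\ $t\in(0,T)$,
\[
 \ip{q}{\Delta p(\chi)}\geq c\D+2\rho\ip{Z}{Q-2\Delta g}-C\E-C\int_{\partial\Omega}|\nabla g|^2.
\]
\end{lemma}

\begin{proof}
The chain rule gives $\Delta p(\chi)=2gp'(\chi)(\Delta g+P)+4g^3p''(\chi)P$. By (A4), for every $\varepsilon>0$,
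\begin{equation}\label{sq:1}
 \big|q\,\Delta p(\chi)-2\rho\,Q\big(\Delta g+(\rho-1)P\big)\big|\leq C\big(\varepsilon|Q|+C_\varepsilon|q|\big)\big(|\Delta g|+P\big).
\end{equation}
Inserting $Q=\Delta g+P-Z$ from \eqref{eq:g} verifies the identity
\begin{equation}\label{sq:2}
\begin{gathered}
 Q\big(\Delta g+(\rho-1)P\big)=\mathcal F+Z(Q-2\Delta g),\\
 \mathcal F:=(\Delta g)^2+\rho P\Delta g-\big(1-\tfrac\rho2\big)^2P^2+\big(Z-\tfrac\rho2P\big)^2.
\end{gathered}
\end{equation}

To show that $\mathcal F$ is coercive, we integrate by parts in the manner of Bernis-type inequalities; compare~\cite{Six}. Let $\xi$ be a measurable unit vector field with $\nabla g=|\nabla g|\xi$. Since $g\in\HN$,
\[
 0=\int_\Omega\DIV(P\nabla g)=\int_\Omega\big(P\Delta g+2P\,\xi\cdot\nabla^2g\,\xi-P^2\big).
\]
The matrix $\frac12I-\xi\otimes\xi$ has Frobenius norm $\sqrt d/2\leq\sqrt3/2$. Therefore
\[
 \ip{P}{\Delta g}=\tfrac12\|P\|^2+\int_\Omega P\,\nabla^2g:\big(\tfrac12I-\xi\otimes\xi\big)\geq\tfrac12\|P\|^2-\tfrac{\sqrt3}2\|P\|\,\|\nabla^2g\|.
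\]
With Lemma~\ref{lem:Gr}, we obtain
\begin{align*}
 \int_\Omega\mathcal F+C\int_{\partial\Omega}|\nabla g|^2\geq{}&\|\nabla^2g\|^2-\tfrac{\sqrt3}{2}\rho\,\|\nabla^2g\|\,\|P\|+\Big(\tfrac\rho2-\big(1-\tfrac\rho2\big)^2\Big)\|P\|^2\\
 &+\big\|Z-\tfrac\rho2P\big\|^2.
\end{align*}
The quadratic form in the first line on the right has discriminant $(7\rho^2-24\rho+16)/4$. This is convex in $\rho$ and takes the values $-\frac14$ at $\rho=1$ and $-1$ at $\rho=2$. Hence the form is positive definite. Since $Q=\Delta g+(1-\frac\rho2)P-(Z-\frac\rho2P)$, the whole right hand side is at least $c\D$.

Finally, the integral of the right hand side of \eqref{sq:1} is at most $C\varepsilon\D+C_\varepsilon'\E$. We choose $\varepsilon$ small and combine this with \eqref{sq:2}.
\end{proof}

\begin{lemma}[Stability up to the storage term]\label{lem:main}
Let $\Rem(t):=\int_0^t\ip{Z}{Q-2\Delta g}$. For $t\in[0,T]$,
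\[
 \E(t)+c\int_0^t\D+2\rho\,\Rem(t)\leq C\G^{1-\delta}+C\int_0^t\E.
\]
\end{lemma}

\begin{proof}
We insert Lemma~\ref{lem:square} into \eqref{wave:1} with $\pi=p(\chi)$. On the torus, this finishes the proof.

In a bounded domain, two boundary terms remain. Set $m:=M^{\bg-1/2}\geq1$. If $d=3$, then $\bg<\frac23$, and thus $\frac{2\bg-1}{4(1-\gamma)}<\frac14$. If $d=2$, the exponent $\nu$ in Lemma~\ref{lem:max} is arbitrarily small. In both cases, that lemma gives
\begin{equation}\label{m}
 m^2\leq C\G^{1/4-\delta}.
\end{equation}
By \eqref{energy}, $\|\nabla g\|_{L^2(\Omega_T)}\leq Cm$. The trace inequality in Lemma~\ref{lem:Gr} and \eqref{m} then yield
\[
 \|\nabla g\|_{L^2(\Sigma_T)}^2\leq Cm\big(m+\G^{1/2}\big)\leq Cm\,\G^{1/2}\leq C\G^{5/8}.
\]
This bounds the boundary term of Lemma~\ref{lem:square}. By (A3), we have $|\nabla p(\chi)|\leq Cm|\nabla g|$ and $|\nabla^2p(\chi)|\leq Cm(|\nabla^2g|+P)$. The last term of \eqref{wave:1} is therefore at most
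\[
 C\big(m^3\G^{1/2}\big)^{1/2}\big(m\G\big)^{1/2}=Cm^2\G^{3/4}\leq C\G^{1-\delta}.\qedhere
\]
\end{proof}

\section{Step 5: Stability of the storage term}\label{sec:5}

The mechanics equation allows us to remove a time derivative from any function that is paired with $q$.

\begin{lemma}[Transfer of the time derivative]\label{lem:transfer}
If $N\in H^1(0,T;L^2)\cap C([0,T];H^1)$, then $\ip{q}{N}=-\ip{v}{\nabla N}$, and
\[
 \int_0^t\ip{q}{\partial_tN}=\Big[\ip{q}{N}\Big]_0^t-\int_0^t\ip{Au+\nabla p(\chi)}{\nabla N}.
\]
\end{lemma}

\begin{proof}
The first identity holds since $v(t)\in V$. The increment of $\ip{q}{N}$ from $t$ to $t'$ thus equals
\[
 \ip{q(t')}{N(t')-N(t)}-\ip{v(t')-v(t)}{\nabla N(t)}.
\]
By (S1), $\ip{q}{N}$ is absolutely continuous with derivative $\ip{q}{\partial_tN}-\ip{\partial_tv}{\nabla N}$. It remains to insert \eqref{eq:u}.
\end{proof}

\subsection{General thermal diffusivity}

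\begin{lemma}[Stability for the time derivative]\label{lem:Z}
Under $\mathrm{(G1)}$ or $\mathrm{(G2)}$, we have for $t\in[0,T]$
\[
 \int_0^t\|Z\|^2\leq C\G^{3/4}+C\int_0^t\E.
\]
\end{lemma}

\begin{proof}
By (A2), $Z^2\leq Cb'(\chi)|\partial_t\chi|^2$. We test \eqref{eq:chi} with $\partial_t\chi$ and apply Lemma~\ref{lem:transfer} to $N=\int_0^\chi p(s)\,ds$. This gives
\begin{equation}\label{Z:1}
 c\int_0^t\|Z\|^2+\frac12\|\nabla\chi(t)\|^2\leq C+T_1+T_2,
\end{equation}
where
\[
 T_1:=\ip{v}{p(\chi)\nabla\chi}(t),\qquad T_2:=\int_0^t\ip{Au+p'(\chi)\nabla\chi}{p(\chi)\nabla\chi}.
\]

\paragraph{The case (G1).}
We have $|p(\chi)|\leq CM$ and $|p'(\chi)|\leq C$. By \eqref{energy}, also $\|\nabla\chi\|_{L^2(\Omega_T)}\leq CM$. Hence
\[
 T_1+T_2\leq\tfrac12\|\nabla\chi(t)\|^2+C\big(M^2+M^2\G^{1/2}+M^3\big),
\]
and Lemma~\ref{lem:max} with $\nu=\frac18$ proves the claim.

\paragraph{The case (G2).}
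Now $|p(\chi)|\leq Cg$. Let $w:=\|g\nabla\chi\|$. By \eqref{half}, the Sobolev--Poincar\'e inequality applied to $g^2$ and $g^3$ yields
\[
 \|g^2\|_6\leq C(1+\|\nabla\chi\|),\qquad\|g^2\|_9=\|g^3\|_6^{2/3}\leq C(1+w)^{2/3}.
\]
Interpolation between $L^2$ and $L^6$, together with \eqref{energy}, gives
\[
 \|v\|_{12/5}\leq C(1+\E)^{1/8},\qquad\|v\|_{18/7}\leq C(1+\E)^{1/6}.
\]
For the first term we find, with all norms taken at time $t$,
\[
 T_1\leq C\|v\|_{12/5}\|g\|_{12}\|\nabla\chi\|\leq C\G^{1/8}(1+\|\nabla\chi\|)^{3/2}\leq\tfrac12\|\nabla\chi\|^2+C\G^{1/2}.
\]
For the second term, we test \eqref{eq:chi} with $(1+\chi)^2$. With $B(\chi):=\int_0^\chi b'(s)(1+s)^2ds\geq0$,
\begin{align*}
 \frac{d}{dt}\int_\Omega B(\chi)+2w^2&=\ip{v}{\nabla\big(p(\chi)(1+\chi)^2\big)}\leq C\|v\|_{18/7}\|g^2\|_9\,w\\
 &\leq C(1+\E)^{1/6}(1+w)^{5/3}\leq w^2+C(1+\E).
\end{align*}
Therefore $T_2\leq C\int_0^t(\E+w^2)\leq C+C\int_0^t\E$. Inserting both bounds into \eqref{Z:1} completes the proof.
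\end{proof}

\subsection{Constant thermal diffusivity}

If $b$ is linear, then $Z$ is a multiple of $\partial_tg$. One part of $\Rem$ is then the increment of a Fisher information, as in~\cite{BiesCieslak,Six}. The other part has the form treated in Lemma~\ref{lem:transfer}.

\begin{lemma}[Lower bound for the remainder]\label{lem:R}
Under $\mathrm{(G3)}$, we have $\Rem(t)\geq-C\G^{1-\delta}$ for $t\in[0,T]$.
\end{lemma}

\begin{proof}
We have $Z=b_0\partial_tg$ and $ZQ=b_0\,q\,\partial_tN$, where $N:=\int_0^\chi\frac{p(s)}{4(1+s)}\,ds$. Lemma~\ref{lem:transfer} gives
\begin{equation}\label{R:1}
 b_0^{-1}\Rem(t)=\Big[\|\nabla g\|^2+\ip{q}{N}\Big]_0^t-\int_0^t\ip{Au+\nabla p(\chi)}{\nabla N}.
\end{equation}
By (A3), $|N|\leq Cg^{2\bg}$ and $|\nabla N|+|\nabla p(\chi)|\leq Cg^{2\bg-1}|\nabla g|$. Since $b$ is linear, \eqref{energy} implies $\|g\|\leq C$. Recall also that $\frac35\leq\bg<\frac56$.

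The Gagliardo--Nirenberg inequality gives $\|N\|\leq C\|g\|_{4\bg}^{2\bg}\leq C(1+\|\nabla g\|)^{j}$, where $j:=3\bg-\frac32<1$. Hence
\[
 |\ip{q}{N}|\leq C\G^{1/2}(1+\|\nabla g\|)^j\leq\|\nabla g\|^2+C\G^{1/(2-j)}.
\]
Likewise, $\|g\|_\infty\leq C(1+\D)^{3/8}$ and $\|\nabla g\|^2\leq C(1+\D)^{1/2}$. As $(6\bg-1)/4<1$,
\[
 \int_0^T\big(\|\nabla N\|^2+\|\nabla p(\chi)\|^2\big)\leq C\int_0^T(1+\D)^{(6\bg-1)/4}\leq C\G^{(6\bg-1)/4}.
\]
The integral in \eqref{R:1} is thus bounded in absolute value by $C\G^{(6\bg+3)/8}$. Both $1/(2-j)$ and $(6\bg+3)/8$ are less than one.
\end{proof}

\section{Step 6: Global existence}\label{sec:6}

\begin{proof}[Proof of Theorem~\ref{thm}]
Under (G1) or (G2), we use $|\Rem(t)|\leq\varepsilon\int_0^t\D+C_\varepsilon\int_0^t\|Z\|^2$ with small $\varepsilon$, and apply Lemma~\ref{lem:Z}. Under (G3), we apply Lemma~\ref{lem:R}. In each case, Lemma~\ref{lem:main} becomes
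\[
 \E(t)+c\int_0^t\D\leq C\G^{1-\delta}+C\int_0^t\E\qquad\text{for all }t\in[0,T].
\]
The number $\G$ does not depend on $t$, so Gr\"onwall's inequality yields $\G\leq C\G^{1-\delta}$. Since $\G$ is finite, $\G\leq C$, and then $M\leq C$ by Lemma~\ref{lem:max}. These bounds are independent of $T<T_{\max}$, which contradicts Lemma~\ref{lem:cont}. Hence $T_{\max}=\infty$. Uniqueness and positivity were shown in Lemma~\ref{lem:local}.
\end{proof}

\appendix

\section{Verification of the assumptions}\label{app:A}

We prove Corollary~\ref{cor} by checking the hypotheses of Theorem~\ref{thm} for the functions in \eqref{kirchhoff}, with $\gamma:=1/(1+\beta)$.

\subsection{Checking (A2)--(A3)}

The quantity $1+\chi$ is comparable to $(1+\theta)^{1+\beta}$, and
\[
 p'(\chi)=\frac\alpha\kappa,\qquad p''(\chi)=-\frac{\alpha\kappa'}{\kappa^3},\qquad b'(\chi)=\frac{c_V}\kappa,\qquad
 \frac{b''(\chi)}{b'(\chi)}=\frac1\kappa\Big(\frac{c_V'}{c_V}-\frac{\kappa'}\kappa\Big).
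\]
These formulas give (A3) and the last condition in (A2). The function $b$ is unbounded since $\sigma>-1$, and $b'(\chi)\leq C(1+\chi)$ since $\sigma-\beta\leq1+\beta$.

\subsection{Checking (A4)--(A5)}

For $\beta\geq1$, (A4) is automatic. For $\beta<1$, l'H\^opital's rule gives $(1+K)/(\theta\kappa)\to\gamma$ as $\theta\to\infty$. Hence
\[
 \frac{(1+\chi)p'(\chi)}{p(\chi)}\to\gamma,\qquad
 \frac{(1+\chi)^2p''(\chi)}{p(\chi)}=-\Big(\frac{1+K}{\theta\kappa}\Big)^2\,\frac{\theta\kappa'}\kappa\to-\beta\gamma^2=\gamma(\gamma-1),
\]
and (A4) holds with $\gamma_0=\gamma$. Because $\|\nabla\varphi\|_4^2\leq C\|\varphi\|_\infty\|\varphi\|_{H^2}$, composition with $K$ or $K^{-1}$ maps non-negative elements of $\HN$ and of $X(0,T)$ to the same spaces. Thus (A5) holds, and the two formulations in Section~\ref{sec:model} are equivalent.

\subsection{Discussion of (G1)--(G3)}

The conditions $\gamma<1$, $\gamma\leq\frac12$, $\gamma<\frac23$ and $\gamma<\frac56$ mean $\beta>0$, $\beta\geq1$, $\beta>\frac12$ and $\beta>\frac15$, respectively. This completes the proof of Corollary~\ref{cor}.

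To interpret the exponents, take $b(s)=s$ and $p(s)=s^\gamma$ with $\gamma>\frac12$. Omit the elastic stress, which is of lower order at parabolic scales. The remaining system for $(v,\chi)$ is invariant under
\[
 (v,\chi)(x,t)\mapsto\big(\ell^{k}v,\ell^{2k}\chi\big)(\ell x,\ell^2t),\qquad k:=\frac1{2\gamma-1},
\]
and this map multiplies the energy by $\ell^{2k-d}$. The energy is therefore critical at $\gamma=(d+2)/(2d)$. Condition (G1), and (G3) on the torus, cover all exponents below this value. We do not claim that the exponents $\frac12$ and $\frac23$ are optimal.

\section{Results quoted from the literature}\label{app:B}

\begin{lemma}[Maximal regularity~\cite{deSimon,Amann}]\label{lem:MR}
Let $\varrho\in L^\infty(\Omega)$ with $0<\varrho_0\leq\varrho\leq\varrho_1$, and let $J=(t_0,t_1)$ have length at most one. For $F\in L^8(J;L^2)$ and $\varphi_0\in Y$, the problem $\varrho\,\partial_t\varphi-\Delta\varphi=F$, $\varphi(t_0)=\varphi_0$, has a unique solution in $X(J)$. It satisfies
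\[
 \|\varphi\|_{X(J)}\leq C_0\big(\|\varphi_0\|_Y+\|F\|_{L^8(J;L^2)}\big),\qquad C_0=C_0(\Omega,\varrho_0,\varrho_1).
\]
\end{lemma}

This is maximal regularity in Hilbert spaces, applied to the non-negative self-adjoint operator $-\varrho^{-1}\Delta$ on $L^2(\varrho\,dx)$ with domain $\HN$.

\begin{lemma}[H\"older continuity and Harnack principle~\cite{AronsonSerrin}]\label{lem:AS}
Let $d\leq3$, let $D$ be measurable and bounded between positive constants on $\Omega_T$, and let $W\in L^\infty(0,T;L^2)$. Let $e\geq0$ be a bounded weak solution of $\partial_te-\DIV(D\nabla e)=We$ with zero flux on $\partial\Omega$. Then $e$ is uniformly H\"older continuous on $\bar\Omega\times[t_0,T)$ for each $t_0>0$. If $e(x_1,t_1)=0$ at some point of $\bar\Omega\times(0,T]$, then $e\equiv0$ on $\Omega\times(0,t_1)$.
\end{lemma}

The results of~\cite{AronsonSerrin} are interior ones. They apply at $\partial\Omega$ after flattening the boundary and reflecting evenly.

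\begin{lemma}[Stampacchia's iteration~\cite{KS}]\label{lem:St}
Let $\phi:[k_1,\infty)\to[0,\infty)$ be non-increasing, and let $H,\varepsilon>0$. If $(l-k)^2\phi(l)\leq H^2\phi(k)^{1+\varepsilon}$ for all $l>k\geq k_1$, then $\phi\big(k_1+2^{1+1/\varepsilon}H\phi(k_1)^{\varepsilon/2}\big)=0$.
\end{lemma}

\begin{lemma}[Hessian and trace inequalities~\cite{Grisvard}]\label{lem:Gr}
There is $C=C(\Omega)$ such that, for all $g\in\HN$ and $\varphi\in H^1(\Omega)$,
\[
 \|\nabla^2g\|^2\leq\|\Delta g\|^2+C\int_{\partial\Omega}|\nabla g|^2,\qquad\int_{\partial\Omega}\varphi^2\leq C\|\varphi\|\,\|\varphi\|_{H^1}.
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{JiangRacke} S.~Jiang and R.~Racke, \emph{Evolution Equations in Thermoelasticity}. Chapman \& Hall/CRC, 2000.

\bibitem{Slemrod} M.~Slemrod, ``Global existence, uniqueness, and asymptotic stability of classical smooth solutions in one-dimensional non-linear thermoelasticity,'' \emph{Arch. Rational Mech. Anal.}, vol.~76, 1981.

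\bibitem{XuZhou} Y.~Xu and Y.~Zhou, ``The global solutions to nonlinear thermoelastic systems under a null condition,'' arXiv:2611.27629, 2026.

\bibitem{BiesCieslak} P.~M. Bies and T.~Cie\'slak, ``Global-in-time regular unique solutions with positive temperature to one-dimensional thermoelasticity,'' \emph{SIAM J. Math. Anal.}, vol.~55, pp.~7024--7038, 2023.

\bibitem{Winkler1D} M.~Winkler, ``A simple model for one-dimensional nonlinear thermoelasticity: Well-posedness in rough-data frameworks,'' arXiv:2602.05963, 2026.

\bibitem{OneD} ``Global regular solutions and their large-time behaviour in one-dimensional thermoelasticity with temperature-dependent heat conductivity and nonlinear thermal stress,'' arXiv:2612.16955, 2026.

\bibitem{CMT} T.~Cie\'slak, B.~Muha, and S.~Trifunovi\'c, ``Global weak solutions in nonlinear 3D thermoelasticity,'' \emph{Calc. Var. Partial Differential Equations}, vol.~63, 2024.

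\bibitem{BlanchardGuibe} D.~Blanchard and O.~Guib\'e, ``Existence of a solution for a nonlinear system in thermoviscoelasticity,'' \emph{Adv. Differential Equations}, vol.~5, 2000.

\bibitem{RoccaRossi} E.~Rocca and R.~Rossi, ``\,`Entropic' solutions to a thermodynamically consistent PDE system for phase transitions and damage,'' \emph{SIAM J. Math. Anal.}, vol.~47, 2015.

\bibitem{WinklerKV} M.~Winkler, ``Global solvability and stabilization in multi-dimensional small-strain nonlinear thermoviscoelasticity,'' arXiv:2602.05964, 2026.

\bibitem{PawlowZajaczkowski} I.~Paw{\l}ow and W.~M. Zaj\k{a}czkowski, ``Global regular solutions to three-dimensional thermo-visco-elasticity with nonlinear temperature-dependent specific heat,'' \emph{Commun. Pure Appl. Anal.}, vol.~16, 2017.

\bibitem{Six} P.~M. Bies, T.~Cie\'slak, M.~Fuest, J.~Lankeit, B.~Muha, and S.~Trifunovi\'c, ``Existence, uniqueness, and long-time asymptotic behavior of regular solutions in multidimensional thermoelasticity,'' arXiv:2507.20794, 2025.

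\bibitem{Bies} P.~M. Bies, ``Existence, uniqueness, and time-asymptotics of regular solutions in multidimensional thermoelasticity on domains with boundary,'' arXiv:2512.17767, 2025.

\bibitem{MaGuo} C.~Ma and B.~Guo, ``Asymptotic behavior of the solution with positive temperature in nonlinear 3D thermoelasticity,'' arXiv:2603.09610, 2026.

\bibitem{BPY} J.~W. Both, I.~S. Pop, and I.~Yotov, ``Global existence of a weak solution to unsaturated poroelasticity,'' arXiv:1909.06679, 2019.

\bibitem{LLT} I.~Lasiecka, J.-L. Lions, and R.~Triggiani, ``Non homogeneous boundary value problems for second order hyperbolic operators,'' \emph{J. Math. Pures Appl.}, vol.~65, 1986.

\bibitem{AltLuckhaus} H.~W. Alt and S.~Luckhaus, ``Quasilinear elliptic-parabolic differential equations,'' \emph{Math. Z.}, vol.~183, pp.~311--341, 1983.

\bibitem{deSimon} L.~de~Simon, ``Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine,'' \emph{Rend. Sem. Mat. Univ. Padova}, vol.~34, 1964.

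\bibitem{Amann} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol.~I}. Birkh\"auser, 1995.

\bibitem{AronsonSerrin} D.~G. Aronson and J.~Serrin, ``Local behavior of solutions of quasilinear parabolic equations,'' \emph{Arch. Rational Mech. Anal.}, vol.~25, 1967.

\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}. Academic Press, 1980.

\bibitem{Grisvard} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\end{thebibliography}

\end{document}
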